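\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{{\em Proof}. }
\newcommand{\qed}{~$\Box$\medskip}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\cal F}}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\cinf}{C^\infty}
\newcommand{\im}{\operatorname{im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Leafwise heat flow at infinite time:\\
non-Riemannian foliations and a converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\'Alvarez L\'opez and Kordyukov proved that leafwise heat flow converges
smoothly for Riemannian foliations with bundle-like metrics. We extend
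their theorem to arbitrary metrics, and to foliations with subexponential
holonomy and a spectral gap. The latter include non-Riemannian foliations
of every dimension $\geq2$ and codimension $\geq3$. We also show that the
trajectories have finite length in every $C^k$ norm. Conversely, if the
flow is bounded in all Sobolev norms, then the holonomy is subexponential,
and the foliation is Riemannian when its codimension is one or its leaves
have subexponential growth.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $\F$ be a smooth foliation of dimension $p\geq1$ and codimension
$q\geq1$ on a closed Riemannian manifold $M$. Heat that spreads only along
the leaves is not smoothed in the transverse directions, so its limit at
infinite time may be singular on $M$. This paper studies which foliations
keep the flow smooth up to that limit.

Let $\nu=TM/T\F$. By a {\em tensor bundle} we mean a bundle $V$ associated
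to $\nu$ by a $GL(q,\R)$-invariant subspace of a finite sum of tensor
spaces; for instance $\R$, $\bigwedge\nu^*$ or $S^2\nu^*$. It inherits a
metric from $M$, and the Bott connection makes it flat along the leaves.
Let $(\Omega(\F,V),d)$ be the complex of smooth leafwise forms with values
in $V$. Sections killed by $d$ are called {\em parallel}, or {\em basic}
if $V=\R$. Let $\delta$ be the formal adjoint of $d$ on $M$, and put
$D=d+\delta$ and $\D=D^2$. These two operators are essentially
self-adjoint \cite{Chernoff}. Write $\Pi=e^{-\infty\D}$ for the orthogonal
projection onto the $L^2$ kernel of $\D$. We say that $\Omega(\F,V)$ is
{\em regular} if
\begin{equation}\label{e:regular}
\sup_{t\geq0}\|e^{-t\D}\|_k<\infty\qquad(k=0,1,2,\dots),
\end{equation}
where $\|\cdot\|_k$ is the operator norm on the Sobolev space $W^k$ of
$M$. We say that $\F$ is {\em regular}, for the given metric, if this
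holds for all tensor bundles.

\'Alvarez L\'opez and Kordyukov \cite[Theorem~1.2]{AK} proved that, if
$\F$ is Riemannian and the metric is bundle-like, then $e^{-t\D}$
converges on $\Omega(\F,\bigwedge\nu^*)$ and gives a smooth Hodge
decomposition. Their proof establishes (\ref{e:regular}). The theorem was
later carried over to open manifolds of bounded geometry and to Novikov
complexes \cite{Sanguiao,AKL}, still for Riemannian foliations and
bundle-like metrics. Deninger and Singhof \cite{DS} showed that the
decomposition fails for a foliation on the Heisenberg nilmanifold. The
question of going beyond Riemannian foliations is raised in
\cite[Section~1 and Remark~2.10]{AK}. We know of no earlier non-Riemannian
example of (\ref{e:regular}), and of no converse.

For a leafwise path $\gamma$, let $|\gamma|$ be its length and
$\tau_\gamma$ its linear holonomy on $\nu$. The holonomy is called
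{\em subexponential} if, for each $\e>0$, we have
$\|\tau_\gamma\|\leq C_\e e^{\e|\gamma|}$ for all $\gamma$. We say that
$\D$ has a {\em gap} if its spectrum misses some interval $(0,\lambda)$;
the kernel may have infinite dimension. Equivalently, $d$ has closed range
in $L^2$. Neither condition depends on the metric. The following is proved
in Sections~\ref{sec:general} and~\ref{sec:cases}.

\begin{thm}\label{t:main}
Let $\F$ be a foliation on a closed manifold with any Riemannian metric,
and let $V$ be a tensor bundle. Suppose that either
\begin{itemize}
\item[{\rm(a)}] $\F$ is Riemannian, or
\item[{\rm(b)}] the holonomy is subexponential and $\D$ has a gap on
$\Omega(\F,V)$.
\end{itemize}
Then $\Omega(\F,V)$ is regular, the map $(t,\alpha)\mapsto e^{-t\D}\alpha$
is continuous from $[0,\infty]\times\Omega(\F,V)$ to $\Omega(\F,V)$, and
\begin{equation}\label{e:Hodge}
\Omega(\F,V)=\ker\D\oplus\overline{\im\D}
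=(\ker d\cap\ker\delta)\oplus\overline{\im d}\oplus\overline{\im\delta}\;.
\end{equation}
Moreover each trajectory has finite length:
\begin{equation}\label{e:length}
\int_0^\infty\|\partial_te^{-t\D}\alpha\|_k\,dt<\infty
\quad\text{for all $\alpha\in\Omega(\F,V)$ and all $k$.}
\end{equation}
\end{thm}

The theorem of \cite{AK} is case~(a) for bundle-like metrics, without
(\ref{e:length}). Our proof does not use it.

Call a leaf $L$ {\em amenable} if there are nonnegative
$f_j\in\cinf_c(L)$ with $\|f_j\|=1$ and $\|df_j\|\to0$ in $L^2(L)$. Leaves
of subexponential growth have this property. The next theorem, proved in
Sections~\ref{sec:growth}--\ref{sec:amenable}, goes in the opposite
direction.

\begin{thm}\label{t:converse}
Suppose that $\F$ is regular for some metric on $M$.
\begin{itemize}
\item[{\rm(i)}] The holonomy is subexponential.
\item[{\rm(ii)}] Over each minimal set, $\nu$ has a flag of continuous
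parallel subbundles whose successive quotients have continuous parallel
metrics.
\item[{\rm(iii)}] There is a smooth positive invariant transverse density.
\item[{\rm(iv)}] If the amenable leaves without holonomy have dense union,
then $\F$ is Riemannian.
\end{itemize}
\end{thm}

The leaves without holonomy always have dense union \cite{EMT}, and a
transverse density gives a transverse metric when $q=1$. So the two
theorems yield the following characterizations, valid for every metric.

\begin{cor}\label{c:iff}
If $q=1$, or if the leaves have subexponential growth (in particular, if
$p=1$), then $\F$ is regular if and only if it is Riemannian. If $\D$ has
a gap for every tensor bundle, then $\F$ is regular if and only if its
holonomy is subexponential.
\end{cor}

Case~(b) contains many non-Riemannian foliations. Let $\Sigma$ be a closed
oriented surface and $S$ a finite generating set of $\Gamma=\pi_1\Sigma$.
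Let $\Gamma$ act by left translations on a compact connected Lie group $G$
with a spectral gap; that is,
\begin{equation}\label{e:gap}
\Bigl\|\psi-\int_G\psi\Bigr\|^2\leq
C\sum_{\gamma\in S}\|\psi\circ\gamma-\psi\|^2\qquad(\psi\in L^2(G)).
\end{equation}
In Section~\ref{sec:examples} we prove the following.

\begin{thm}\label{t:examples}
Let $H\subset G$ be a closed subgroup. Consider any smooth action of
$\Gamma$ on $G/H\times S^1$ of the form
$\gamma(x,\theta)=(\gamma x,\theta+c_\gamma(x))$. Then its suspension over
$\Sigma$ satisfies {\rm(a)} or {\rm(b)} for every $V$. For all $p\geq2$
and $q\geq3$ there are non-Riemannian foliations that satisfy {\rm(b)} for
every $V$, and hence are regular for every metric.
\end{thm}

These results do not classify all regular foliations. In particular, we do
not know whether a regular foliation with $p\geq2$ and $q=2$ must be
Riemannian. Nor do we know whether, in Theorem~\ref{t:converse}, the
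bounds (\ref{e:regular}) can be replaced by mere $\cinf$ convergence. Open
manifolds are not considered here.

Throughout, $\|\cdot\|_k$ also denotes the norm of $W^k$, bundles are
complexified when needed, and $C$ is a constant that may change from line
to line. We use the following standard facts \cite{Chernoff,Roe}. The
group $e^{isD}$ preserves smoothness, grows at most exponentially on each
$W^k$, and acts leaf by leaf with unit propagation speed. Therefore
\begin{equation}\label{e:wave}
e^{-t\D}=(4\pi t)^{-1/2}\int_\R e^{-s^2/4t}\,e^{isD}\,ds
\end{equation}
preserves smoothness and acts leaf by leaf. On functions, $e^{-t\D}$
preserves positivity and constants.

\section{The general results}\label{sec:general}

In this section $E$ is a Hermitian vector bundle over a closed manifold
$N$ with a smooth positive density. No foliation or ellipticity is
involved.

\begin{prop}\label{p:length}
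Let $A\geq0$ be self-adjoint in $L^2(E)$, with
$\sup_t\|e^{-tA}\|_k<\infty$ for all $k$. Then
$(t,\phi)\mapsto e^{-tA}\phi$ is continuous from
$[0,\infty]\times\cinf(E)$ to $\cinf(E)$, and
$\int_0^\infty\|Ae^{-tA}\phi\|_k\,dt<\infty$ for all $\phi\in\cinf(E)$ and
all $k$.
\end{prop}

\p Continuity in $L^2$ comes from the spectral theorem. It passes to
$\cinf(E)$ by the hypothesis and the inequality
\begin{equation}\label{e:interp}
\|\phi\|_k^2\leq C\,\|\phi\|_0\,\|\phi\|_{2k}\;.
\end{equation}

Let $(e_j)$ be an orthonormal eigenbasis of an elliptic Laplacian on $E$,
ordered by eigenvalue. By Weyl's law, a subset of $\cinf(E)$ is bounded
exactly when its coefficients in this basis are uniformly rapidly
decreasing. Fix a smooth $\phi$ with $\|\phi\|_0=1$. Put
$\psi(x)=xe^{-x}$, $v(t)=\psi(tA)\phi$, and
$b_j(s)=\la\exp(-e^sA)\phi,e_j\ra$ for $s\in\R$. Then $\sup|b_j|$ is
rapidly decreasing in $j$ and $\sup|b_j''|$ is bounded. By Landau's
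inequality $\sup|b_j'|^2\leq4\sup|b_j|\sup|b_j''|$, the family $v(t)$ is
bounded in $\cinf(E)$.

Let $\eta=1/12$ and $0<\e<1$, and put
$I_\e=\{t:\e<\|v(t)\|_0\leq2\e\}$. By the rapid decrease, there is
$J\leq C\e^{-\eta}$ with $\sum_{j>J}|\la v(t),e_j\ra|^2\leq\e^2/2$ for all
$t$. Jensen's inequality for the spectral measure of $\phi$ gives
$\|\psi^{1-\eta}(tA)\phi\|_0\leq\|v(t)\|_0^{1-\eta}$. Hence
$$
|\la v(t),e_j\ra|\leq(2\e)^{1-\eta}\,\|\psi^\eta(tA)e_j\|_0
\qquad(t\in I_\e),
$$
and so
$$
\frac{\e^2}2\int_{I_\e}\frac{dt}t
\leq\sum_{j\leq J}\int_{I_\e}|\la v(t),e_j\ra|^2\,\frac{dt}t
\leq J\,(2\e)^{2-2\eta}\int_0^\infty\psi(x)^{2\eta}\,\frac{dx}x\;.
$$
Thus $\int_{I_\e}dt/t\leq C\e^{-1/4}$. Summing over $\e=2^{-i}$ we get
$\int_0^\infty\|v(t)\|_0^{1/2}\,dt/t<\infty$. Finally,
$\|v(t)\|_k\leq C\|v(t)\|_0^{1/2}$ by (\ref{e:interp}).\qed

Now let $d$ be a first order differential operator on $E$ with $d^2=0$,
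and let $\delta$ be its formal adjoint. Their closures are mutually
adjoint by Friedrichs' lemma. So $d\delta$ and $\delta d$ define
self-adjoint operators with orthogonal ranges, and their sum $\D$
satisfies $e^{-t\D}=e^{-td\delta}e^{-t\delta d}$. A {\em symmetry} of $d$
is a smooth one-parameter group of automorphisms of $E$, covering a flow
on $N$, whose action $U_s$ on sections commutes with $d$. It need not be
unitary. The use of symmetries below is analogous to their use for the
Bergman projection in \cite{Barrett}.

\begin{prop}\label{p:symmetry}
Suppose that the vector fields of finitely many symmetries span $TN$ at
every point. Then $e^{-t\delta d}$, $e^{-td\delta}$ and $e^{-t\D}$ are
bounded on each $W^k$, uniformly in $t\geq0$.
\end{prop}

\p Take $r>0$ and $|\beta|\leq3\pi/8$. Let $\cal G$ be the closure of
$\{(u,r\,du):u\in\cinf(E)\}$ in $L^2(E\oplus E)$. If $B$ is a bundle
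endomorphism of $E\oplus E$ with positive definite real part, the
Lax--Milgram lemma defines $T_B:L^2(E\oplus E)\to\cal G$ by
$$
\la BT_B\phi,w\ra=\la\phi,w\ra\qquad(w\in{\cal G}).
$$
We have $T_{B'}-T_B=-T_{B'}(B'-B)T_B$. Fix
$B={\rm diag}(e^{-i\beta},e^{i\beta})$ and $T=T_B$. Then
$\|T\|_0\leq1/\cos\beta$, and the first component of $T(u,0)$ is
$e^{i\beta}(1+r^2e^{2i\beta}\delta d)^{-1}u$.

Let $U_s=e^{s\theta}$ be a symmetry, acting diagonally. Since it preserves
$\cal G$, we get $U_sT=T_{B_s}U_{-s}^*$ for small $s$, where
$B_s=U_{-s}^*BU_{-s}$ is a smooth family of bundle endomorphisms. Its
derivative at $s=0$ is $-ZB$, where $Z=\theta+\theta^*$ has order zero.
For $\phi\in W^1$ we may therefore differentiate in $L^2$, obtaining
$$
\theta T\phi=TZBT\phi-T\theta^*\phi\;.
$$
The generators $\theta_i$ of the given symmetries satisfy
$\|\phi\|_{k+1}\leq C(\|\phi\|_k+\sum_i\|\theta_i\phi\|_k)$ whenever the
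right side is finite. By induction on $k$, the norm $\|T\|_k$ is bounded
independently of $r$ and $\beta$.

Thus $\|(1+z\,\delta d)^{-1}\|_k\leq C_k$ for $|\arg z|\leq3\pi/4$. The
bound for $e^{-t\delta d}$ follows from
$$
e^{-t\delta d}=\frac1{2\pi i}\int
e^\zeta\,(1+t\zeta^{-1}\delta d)^{-1}\,\frac{d\zeta}\zeta\;,
$$
where the contour is the boundary of
$\{|\zeta|\geq1,\ |\arg\zeta|\leq3\pi/4\}$, oriented upwards. The groups
$U_s^*$ are symmetries of $\delta$, so the same argument applies to
$e^{-td\delta}$.\qed

\section{Cases of Riemannian foliations and of a spectral gap}
\label{sec:cases}

Here we prove Theorem~\ref{t:main}. With $G_t=\int_0^te^{-s\D}\,ds$ we
have
$$
\alpha-e^{-t\D}\alpha=\D G_t\alpha=d\delta G_t\alpha+\delta dG_t\alpha\;,
$$
and the summands in (\ref{e:Hodge}) are orthogonal. By
Proposition~\ref{p:length}, it is therefore enough to prove
(\ref{e:regular}) and the $\cinf$ convergence of $d\delta G_t\alpha$ as
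$t\to\infty$.\medskip

{\em Proof in case~{\rm(a)}}. As in \cite[Section~4]{AK}, we pass to a
frame bundle. Choose an auxiliary parallel metric on $\nu$, and let
$\pi:N\to M$ be its $O(q)$-bundle of orthonormal frames. The parallel
frames define an $O(q)$-invariant foliation $\widehat\F$ on $N$, whose
leaves cover those of $\F$, and which is transversely parallelizable
\cite{Molino}. So $TN$ is spanned by finitely many vector fields whose
flows preserve $\widehat\F$. The bundle $\pi^*V$ has a parallel
trivialization, so these flows are symmetries of
$\Omega(\widehat\F,\pi^*V)$.

Pull back the given metric of $\bigwedge T\F^*\otimes V$, and give $N$ the
$O(q)$-invariant density that projects to the volume of $M$. Then $O(q)$
acts unitarily and commutes with $d$. Hence $\pi^*$ identifies
$\Omega(\F,V)$ with the invariant forms, compatibly with $d$, $\delta$ and
the Sobolev topologies. Proposition~\ref{p:symmetry} gives
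(\ref{e:regular}). Moreover $d\delta G_t\alpha=\alpha-e^{-td\delta}\alpha$
converges by Propositions~\ref{p:symmetry} and~\ref{p:length}.\qed

In case~(b) we play slow growth of derivatives against exponential decay
in $L^2$. This idea comes from the rigidity theory of group actions
\cite{FM,BFH}.

\begin{lem}\label{l:metric}
If the holonomy is subexponential, then for every $\e>0$ there is a smooth
metric $|\cdot|_\e$ on $\nu^*$ such that $|d\log|\xi|_\e|\leq\e$ for all
nowhere zero local parallel sections $\xi$ of $\nu^*$.
\end{lem}

\p Consider the Lyapunov norm
$n(v)=\sup_\gamma e^{-\e|\gamma|}|\tau_\gamma v|$ on $\nu$, where $\gamma$
starts at the base point of $v$. By hypothesis, only paths of uniformly
bounded length matter. Such paths lift to nearby leaves with nearly the
same length and linear holonomy, so $n$ is continuous. Also
$n(\tau_\gamma v)\leq e^{\e|\gamma|}n(v)$.

Let $g(\xi,\xi)$ be the mean value of $\xi(v)^2$ on the ball
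$\{n(v)\leq1\}$; this is the Binet--Legendre construction \cite{MT}. It is
a continuous metric on $\nu^*$, and transport along $\gamma$ distorts it
by a factor at most $e^{(2q+2)\e|\gamma|}$. So $g$ is Lipschitz along
plaques, and $\pm\nabla_Xg\leq(2q+2)\e|X|\,g$ weakly for $X$ tangent to
$\F$, where $\nabla$ is the Bott connection.

Mollify the coefficients of $g$ in finitely many foliation charts, and
patch the resulting $g_i$ by a fixed partition of unity $(\chi_i)$. We have
$$
\nabla\sum\chi_ig_i=\sum\chi_i\nabla g_i+\sum d\chi_i\otimes(g_i-g)\;.
$$
Thus a fine enough mollification satisfies the same inequality with $2q+3$
in place of $2q+2$. Since $\e$ is arbitrary, the lemma follows.\qed

\begin{lem}\label{l:slow}
If the holonomy is subexponential, then
$\|e^{-t\D}\|_k\leq C_{k,\e}\,e^{\e t}$ for all $k$, $\e>0$ and $t\geq0$.
\end{lem}

\p By (\ref{e:wave}), it suffices to prove that $\|e^{isD}\|_k$ grows
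subexponentially in $|s|$. This is clear for $k=0$; assume it for $k-1$.
Extend $|\cdot|_\e$ from $\nu^*$ to a metric on $T^*M$. Let $\Lambda$ be
an invertible classical pseudodifferential operator of order $k$ with
scalar principal symbol $|\xi|_\e^k$.

In foliation coordinates $(x,y)$ we have
$D=\sum_jA_j\partial_{x_j}+A_0$. Its principal symbol vanishes on $\nu^*$
and is invertible elsewhere. The commutator $[\Lambda,D]$ has order $k$.
On $\nu^*$ its principal symbol is $-\sum_jA_j\partial_{x_j}|\xi|_\e^k$,
whose norm is at most $k\e|\xi|_\e^k$. Let $\Lambda'$ be elliptic of order
$k-1$. By compactness of the cosphere bundle, the operator
$$
4k^2\e^2\Lambda^*\Lambda+C(\Lambda'D)^*\Lambda'D-[\Lambda,D]^*[\Lambda,D]
$$
has positive definite principal symbol when $C$ is large. G\aa rding's
inequality gives
$$
\|[\Lambda,D]\alpha\|_0\leq2k\e\,\|\Lambda\alpha\|_0
+C\left(\|D\alpha\|_{k-1}+\|\alpha\|_{k-1}\right).
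$$
Put $y(s)=\|\Lambda e^{isD}\alpha\|_0$ for a smooth $\alpha\neq0$. Since
$D$ is symmetric and commutes with $e^{isD}$, the induction hypothesis
yields
$$
|y'(s)|\leq\|[\Lambda,D]e^{isD}\alpha\|_0
\leq2k\e\,y(s)+Ce^{\e|s|}\|\alpha\|_k\;.
$$
Hence $y(s)\leq Ce^{2k\e|s|}\|\alpha\|_k$, with $\e$ arbitrary.\qed

{\em Proof in case~{\rm(b)}}. Let the spectrum miss $(0,\lambda)$. For
$0\leq s\leq1$, the operator $e^{-(t+s)\D}-e^{-t\D}$ has norm at most
$e^{-\lambda t}$ on $L^2$. Its norm on $W^{2k}$ is at most
$Ce^{\lambda t/2}$ by Lemma~\ref{l:slow}. By interpolation, its norm on
$W^k$ is at most $Ce^{-\lambda t/4}$. Summation gives
$$
\|e^{-t\D}-\Pi\|_k\leq C_k\,e^{-\lambda t/4}\;.
$$
This implies (\ref{e:regular}) and the convergence of
$d\delta G_t\alpha=d\delta G_t(\alpha-\Pi\alpha)$.\qed

\begin{rem}
Some restriction on the coefficients is necessary in {\rm(a)}. Foliate the
$2$-torus by the circles $y={\rm const}$, and give the trivial Hermitian
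line bundle the flat partial connection $d+i\sin y\,dx$. Then
$e^{-t\D}1=e^{-t\sin^2y}$ does not converge uniformly. So
\cite[Corollary~1.3]{AK}, stated for all flat Riemannian partial
connections, needs an extra hypothesis.
\end{rem}

\section{Growth of the holonomy of regular foliations}\label{sec:growth}

In this section and the next two, $\F$ is regular. We begin with
Theorem~\ref{t:converse}(i), which only needs (\ref{e:regular}) on
functions.

Let $L$ be a leaf without holonomy. Dividing the volume density $\vol$ of
$M$ by a transverse density parallel along $L$, we get a density $\mu$ on
$L$. Along $L$, $\delta$ is the adjoint of $d$ with respect to $\mu$. Let
$D_L$ be the self-adjoint operator defined by $D$ on $L$, and let $P_t$ be
the heat semigroup on the functions in $L^2(L,\mu)$. The next proof adds
transverse oscillation to the usual localization near a leaf (compare
\cite{Kordyukov}).

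\begin{lem}\label{l:weight}
For each even $k$ there is $C_k$ such that
$$
\bigl\||\xi|^kP_tu\bigr\|_{L^2(\mu)}\leq
C_k\bigl\||\xi|^ku\bigr\|_{L^2(\mu)}
$$
for all $t>0$, all leaves $L$ without holonomy, all parallel sections
$\xi$ of $\nu^*|_L$, and all compactly supported $u\in L^2(L,\mu)$.
\end{lem}

\p Let $\Lambda=(1+\D_M)^{k/2}$, where $\D_M$ is the Laplacian of $M$. By
(\ref{e:regular}), smooth functions satisfy
$|\la e^{-t\D}f,\Lambda g\ra|\leq C_k\|\Lambda f\|_0\|g\|_0$. Fix $t$ and
$\eta>0$. Take an even Schwartz function $\psi$ with compactly supported
Fourier transform and $\sup_s|\psi(s)-e^{-ts^2}|\leq\eta$. Then
\begin{equation}\label{e:test}
|\la\psi(D)f,\Lambda g\ra|\leq
C_k\|\Lambda f\|_0\|g\|_0+\eta\|f\|_0\|\Lambda g\|_0\;.
\end{equation}

Let $u,v\in\cinf_c(L)$, and let $R$ be the propagation radius of
$\psi(D)$. Choose a connected, relatively compact open set $O\subset L$
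containing the $(R+1)$-neighborhoods of their supports. Since $L$ has no
holonomy, the inclusion of $O=O\times\{0\}$ extends to an open embedding
$O\times B\to M$ taking each slice $O\times\{y\}$ into a leaf, where $B$
is a small ball in $\R^q$. Along $O$, the section $\xi$ is the
differential on $M$ of a linear function $l(y)$. For $\chi\in\cinf_c(B)$
real, put
$$
f=u(x)\chi(y)e^{i\lambda l(y)}\;,\qquad g=v(x)\chi(y)e^{i\lambda l(y)}\;.
$$
If $B$ is small, finite propagation gives
$\psi(D)f=F(x,y)\chi(y)e^{i\lambda l(y)}$. Here $F$ is smooth, does not
depend on $\chi$ or $\lambda$, and $F(\cdot,0)=\psi(D_L)u$. Moreover
$\lambda^{-k}\Lambda f=wf+O(\lambda^{-1})$, and likewise for $g$, where
$w=|{\rm grad}\,l|^k$ equals $|\xi|^k$ on $O$.

Divide (\ref{e:test}) by $\lambda^k$ and let $\lambda\to\infty$. Then let
$\chi^2\,dy$ tend to the Dirac measure at $0$. We obtain, in $L^2(\mu)$,
$$
|\la\psi(D_L)u,|\xi|^kv\ra|\leq
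C_k\bigl\||\xi|^ku\bigr\|\,\|v\|+\eta\,\|u\|\,\bigl\||\xi|^kv\bigr\|\;.
$$
Letting $\eta\to0$ proves the lemma for smooth $u$, and the general case
follows by approximation.\qed

{\em Proof of Theorem~\ref{t:converse}{\rm(i)}}. The leaves have uniformly
bounded geometry, and on functions $\D$ differs from their Laplacian by a
vector field that is smooth on $M$. By the local parabolic Harnack
inequality, there is $c>0$, independent of $L$ and $x\in L$, such that
$P_1{\bf1}_{B(x,1)}\geq c$ on the leafwise ball $B(x,2)$. So, if $x$ and
$y$ are joined in $L$ by a path of length at most an integer $n\geq1$,
then $P_n{\bf1}_{B(x,1)}\geq c^n$ on $B(y,1)$.

The logarithms of $|\xi|$ and of the density of $\mu$ are uniformly
Lipschitz on $L$. Lemma~\ref{l:weight} with $u={\bf1}_{B(x,1)}$ therefore
gives
$$
|\xi(y)|^k\leq C_k'\,C^n\,|\xi(x)|^k\;,
$$
where $C$ does not depend on $k$. Take $k$th roots with $k$ large. By
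duality, $\|\tau_\gamma\|\leq C_\e e^{\e|\gamma|}$ for paths in leaves
without holonomy. These leaves have dense union, so every leafwise path is
a limit of such paths.\qed

\section{Parallel tensors on minimal sets}\label{sec:minimal}

We now prove parts (ii) and (iii) of Theorem~\ref{t:converse}. By
Proposition~\ref{p:length}, for every smooth section $s$ of a tensor
bundle, $e^{-t\D}s$ converges in $\cinf$ to the parallel section $\Pi s$.
Hence
\begin{equation}\label{e:coexact}
s-\Pi s\in\overline{\im\delta}\;.
\end{equation}

For $x\in M$, the formula $m_x(f)=(\Pi f)(x)$ defines a probability
measure supported in the closure of the leaf of $x$. It depends weakly
continuously on $x$ and is constant on leaf closures. So it is supported
in every minimal set contained in that closure. In particular there is
only one such minimal set, which we denote by $K_x$.

There are smooth basic functions $\varphi_j\geq0$ with
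$\varphi_j\vol\to m_x$ weakly. Indeed, let $(f_i)$ be a sequence of smooth
functions dense in $C(M)$, and let $\chi\in\cinf_c(\R)$ be nonnegative
with $\chi(0)=1$. Take for $\varphi_j$ the multiple of
$$
\prod_{i\leq j}\chi\bigl(j(\Pi f_i-m_x(f_i))\bigr)
$$
with integral one. Then $\int\varphi_jf_i=\int\varphi_j\Pi f_i\to m_x(f_i)$.

Let $K$ be a minimal set and $m=m_x$ for $x\in K$. In a foliation chart
where $\vol=\rho(x,y)\,dx\,dy$, the $\varphi_j$ depend only on $y$. So
$m=\rho\,dx\,dm'(y)$ for some measure $m'$. Consequently the support of
$m$ is saturated, and thus equals $K$. Integration by parts on plaques
also gives
\begin{equation}\label{e:parts}
m(\la\delta\alpha,\sigma\ra)=m(\la\alpha,d\sigma\ra)
\end{equation}
for $\alpha\in\Omega^1(\F,V)$ and any continuous section $\sigma$ of
$V|_K$ with continuous leafwise derivative.

\begin{lem}\label{l:smooth}
Let $\ell$ be a bounded linear functional on the continuous sections of
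$V|_K$ that vanishes on $\delta\Omega^1(\F,V)$. Then there is a smooth
parallel section $h$ of $V$ on $M$ such that $\ell(s)=m(\la s,h\ra)$ for
all $s$.
\end{lem}

\p By minimality, the restriction to $K$ of a smooth parallel section is
determined by its value at one point. So these restrictions form a finite
dimensional space, on which $\ell$ is represented by one of its elements,
say $h|_K$. For smooth $s$, we have $\ell(s)=\ell(\Pi s)=m(\la\Pi s,h\ra)$
by (\ref{e:coexact}). Since $\varphi_jh$ is parallel,
$\int\varphi_j\la s-\Pi s,h\ra\vol=0$. In the limit,
$m(\la\Pi s,h\ra)=m(\la s,h\ra)$.\qed

\begin{lem}\label{l:glue}
If a tensor bundle $W$ has a continuous parallel metric over each minimal
set, then it has a smooth parallel metric over $M$.
\end{lem}

\p Fix $x\in M$. By (\ref{e:parts}) and Lemma~\ref{l:smooth}, the metric
over $K_x$ extends to a smooth parallel section $h$ of $S^2W^*$. The set
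$U$ where $h$ is positive definite is open and saturated. So it contains
every $y$ with $K_y=K_x$. Hence $m_y\neq m_x$ for $y\notin U$, which means
that a smooth basic function separates $y$ from $x$. Since $M\setminus U$
is compact, there is a smooth basic $\varphi\geq0$ that is positive at $x$
and vanishes outside $U$. Then $\varphi h$ is parallel, positive
semidefinite, and definite near $x$. A finite sum of such sections is the
required metric.\qed

{\em Proof of Theorem~\ref{t:converse}{\rm(ii)} and {\rm(iii)}}. Let
$W\subset\nu|_K$ be a continuous parallel subbundle of rank $r<q$ that has
a flag of the required kind; initially $W=0$. We show how to enlarge it.
Let $W'=\bigwedge^rW\wedge\nu$, a parallel subbundle of
$\bigwedge^{r+1}\nu|_K$. The line bundle $\bigwedge^rW$ has a parallel
metric, which gives a parallel isomorphism
$$
S^2(\nu/W)\cong S^2W'\subset V|_K\;,\qquad
V=S^2\textstyle\bigwedge^{r+1}\nu\;.
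$$
By part~(i), Lemma~\ref{l:metric} applies. Its metrics induce metrics on
$W'$, whose duals are positive definite sections $\sigma_\e$ of $S^2W'$.
They satisfy $\pm\nabla_X\sigma_\e\leq2q\e|X|\sigma_\e$. So
$|d\sigma_\e|\leq C\e\tr\sigma_\e$, where norm and trace refer to the
fixed metric. The functionals
$$
s\mapsto m(\la s,\sigma_\e\ra)/m(\tr\sigma_\e)
$$
are uniformly bounded. Let $\ell$ be a weak limit point as $\e\to0$. It
vanishes on $\im\delta$ by (\ref{e:parts}), so Lemma~\ref{l:smooth}
represents it by a parallel section $h$.

The functional $\ell$ is nonnegative on positive semidefinite sections,
equals one on the identity, and vanishes on sections orthogonal to
$S^2W'$. Hence $h|_K$ is a nonzero positive semidefinite parallel section
of $S^2(\nu/W)$. Its rank is constant by minimality. Its image is thus a
nonzero parallel subbundle of $\nu/W$, on which $h$ induces a parallel
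metric. This proves (ii) by induction.

By (ii), $\bigwedge^q\nu$ has a parallel metric over each minimal set. Now
Lemma~\ref{l:glue} gives (iii).\qed

\section{Case of amenable leaves}\label{sec:amenable}

To prove Theorem~\ref{t:converse}(iv), we let a distribution of conormal
vectors diffuse along a leaf. Lemma~\ref{l:weight} keeps it from escaping
to infinity, and its second moments produce the parallel metric.

By part~(iii), the fibers of $\nu^*$ carry a smooth parallel density
$d\xi$. Let $V=S^2\nu^*$, and write $s(\xi)=\la s,\xi\otimes\xi\ra$. Call
a continuous section $s$ of $V$ {\em normalized} if it is positive
definite and $\{\xi:s(\xi)\leq1\}$ has volume one in every fiber.

\begin{lem}\label{l:moments}
Under the hypothesis of Theorem~\ref{t:converse}{\rm(iv)}, there are
$c,C>0$ with the following property. For every $x\in M$ there is a linear
functional $\ell$ on the continuous sections of $V$, nonnegative on the
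positive semidefinite ones, such that
$$
|\ell(s)|^2\leq C\,m_x(|s|^2)\;,\qquad\ell\circ\delta=0\;,\qquad
\ell(s)\geq c\quad\text{if $s$ is normalized}.
$$
\end{lem}

\p For fixed $c$ and $C$ these conditions pass to weak limits. So we may
assume that $x$ lies in an amenable leaf $L$ without holonomy, provided
that the constants do not depend on $L$. By part~(iii), $\mu$ is
comparable to the Riemannian volume of $L$. Choose nonnegative
$f_j\in\cinf_c(L)$ of norm one in $L^2(\mu)$ and times $t_j\to\infty$ with
$t_j\|df_j\|^2\to0$. Any weak limit point of the measures $f_j^2\mu$ on
$M$ is supported in $\overline L$ and vanishes on $\im\delta$. So
$f_j^2\mu\to m_x$ by (\ref{e:coexact}).

Let $\Xi$ be the $q$-dimensional space of parallel sections of $\nu^*|_L$.
Then $\nu^*|_L=L\times\Xi$, with the measure $d\mu\,d\xi$. Denote its
$L^2$ norm by $\|\cdot\|_*$. Fix, independently of $L$, a nonnegative
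compactly supported smooth function $a$ on the total space of $\nu^*$,
with integral one on each fiber. Define $u_j\geq0$ on $L\times\Xi$ by
$$
u_j(\cdot,\xi)=P_{t_j}\bigl(f_j\,a(\xi)\bigr)\;.
$$
Let $w=1+|\xi|^k$, with $k$ even and $2k>q+4$. Integrating
Lemma~\ref{l:weight} over $\Xi$, for the exponents $0$ and $2k$, we get
$\|w^2u_j\|_*\leq C$. The spectral theorem gives
$\|du_j\|_*\leq Ct_j^{-1/2}$ and $\|\D u_j\|_*\leq Ct_j^{-1}$. Since
$|dw|\leq Cw$, integration by parts yields
\begin{equation}\label{e:gradient}
\|w\,du_j\|_*^2\leq
\left(\|\D u_j\|_*+C\|du_j\|_*\right)\|w^2u_j\|_*\longrightarrow0\;.
\end{equation}
(To justify it, use $\min(w,n)$ in place of $w$ and let $n\to\infty$.)

Set
$$
\ell_j(s)=\iint s(\xi)\,f_ju_j\,d\mu\,d\xi\;.
$$
The fiber integrals of $|\xi|^4w^{-2}$ are uniformly bounded. So the
Cauchy--Schwarz inequality gives
$|\ell_j(s)|^2\leq C\int|s|^2f_j^2\,d\mu$. Since $\xi\otimes\xi$ is
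parallel, it also gives
\begin{align*}
|\ell_j(\delta\alpha)|
&=\Bigl|\iint\la\alpha,d(f_ju_j)\otimes\xi\otimes\xi\ra\,d\mu\,d\xi\Bigr|\\
&\leq C\sup|\alpha|\,\bigl(\|df_j\|\,\|wu_j\|_*+\|w\,du_j\|_*\bigr)\;,
\end{align*}
which tends to zero by (\ref{e:gradient}).

Finally, $\int u_j\,d\xi=P_{t_j}f_j$. So the measure
$f_ju_j\,d\mu\,d\xi$ has total mass
$$
\la f_j,P_{t_j}f_j\ra\geq1-t_j\|df_j\|^2\longrightarrow1\;.
$$
If $s$ is normalized, the set $\{s(\xi)\leq r\}$ has mass at most
$r^{q/2}\|u_j\|_*$. This is at most $1/2$ for some $r>0$ independent of
$L$, $j$ and $s$. Thus $\liminf\ell_j(s)\geq r/2$, and any weak limit
point of $(\ell_j)$ has the stated properties.\qed

Let $K$ be a minimal set and $x\in K$. By Lemma~\ref{l:smooth}, the
functional of Lemma~\ref{l:moments} is represented by a smooth parallel
section $h$ of $S^2\nu^*$. On $K$, it is positive semidefinite and of
constant rank. Suppose that this rank is less than $q$. Regard $h$ as a
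symmetric endomorphism, and let $s_\eta$ be the normalized section that is
pointwise proportional to $((h^2)^{1/2}+\eta)^{-1}$, where $\eta>0$. Then
$$
c\leq\ell(s_\eta)\leq C\max_K\det(h+\eta)^{1/q}\longrightarrow0
\qquad(\eta\to0),
$$
a contradiction. Hence $h$ is a parallel metric on $\nu|_K$, and $\F$ is
Riemannian by Lemma~\ref{l:glue}. This completes the proof of
Theorem~\ref{t:converse}.

\section{Application to circle extensions}\label{sec:examples}

It remains to prove Theorem~\ref{t:examples}. Lift the functions
$c_\gamma$ to $G$, so that $\Gamma$ acts on $G\times S^1$, preserving Haar
measure and commuting with the right action of $H$. The treatment of
moduli and products of almost invariant functions in the next proof
follows Lindenstrauss and Varj\'u \cite[Section~3]{LV}, who study the
cocycles coming from Euclidean isometries.

\begin{lem}\label{l:dichotomy}
Either $\Gamma$ preserves a smooth metric on $G\times S^1$, or every
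bounded sequence $v_j$ in $L^2(G\times S^1)$ with
$v_j\circ\gamma-v_j\to0$ for all $\gamma\in S$ has a convergent
subsequence.
\end{lem}

\p For a family $a=(a_\gamma)_{\gamma\in S}$ of functions of modulus one
on $G$, define $R_a:L^2(G)\to L^2(G)^S$ and $[a]\geq0$ by
$$
R_a\psi=(a_\gamma\cdot\psi\circ\gamma-\psi)_{\gamma\in S}\;,\qquad
[a]=\inf\{\|R_a\psi\|:|\psi|\equiv1\}\;.
$$
If $|\psi_1|\equiv|\psi_2|\equiv1$, then
\begin{equation}\label{e:product}
\|R_{a\bar b}(\psi_1\bar\psi_2)\|\leq\|R_a\psi_1\|+\|R_b\psi_2\|\;.
\end{equation}
So $[a\bar b]\leq[a]+[b]$. Moreover $[a]$ is invariant under right
translations and continuous under uniform convergence.

Suppose that $\|\psi\|=1$ and $\|R_a\psi\|\leq\e$. Then
$\|R_1|\psi|\|\leq\e$. By (\ref{e:gap}), $\psi$ is within $C\e$ of a
function of modulus one, and hence $[a]\leq C\e$. For small $\e$, two such
functions cannot be orthogonal. Indeed, for their approximations
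$\psi_1,\psi_2$ of modulus one, the product $\psi_1\bar\psi_2$ would have
mean $O(\e)$. It would also be within $O(\e)$ of its mean by
(\ref{e:product}) and (\ref{e:gap}), although its norm is one.

Thus, for small $\e$, the spectral subspace of $R_a^*R_a$ for $[0,\e^2]$
has dimension at most one, and is zero unless $[a]\leq C\e$. In
particular, if $[a]=0$ then $0$ is an eigenvalue, and $R_a\psi=0$ for some
$\psi$ of modulus one.

On the $n$th Fourier mode in $\theta$, the operator
$v\mapsto(v\circ\gamma-v)_{\gamma\in S}$ is $R_a$ with $a=e^{inc}$, and
$[e^{-inc}]=[e^{inc}]$. If $\liminf_{n\to\infty}[e^{inc}]>0$, this
operator is therefore bounded below on a closed subspace of finite
codimension. This gives the second alternative.

Otherwise $[e^{in_jc}]\to0$ for some $n_j\to\infty$. Let $X$ be a left
invariant vector field on $G$, and let $s\in\R$. The families
$$
a^{(j)}_\gamma(g)=
\exp\bigl(in_j\bigl(c_\gamma(g\exp(sX/n_j))-c_\gamma(g)\bigr)\bigr)
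$$
satisfy $[a^{(j)}]\leq2[e^{in_jc}]$ and converge uniformly to $e^{isXc}$.
So $[e^{isXc}]=0$, and there are $\psi_s$ of modulus one with
$\psi_s\circ\gamma=e^{-isXc_\gamma}\psi_s$ for $\gamma\in S$. Multiplying
by constants, we may assume that $\int\psi_s\geq0$. Then
$\|\psi_s-1\|=O(|s|)$ by (\ref{e:gap}). The real part $u$ of a weak limit
point of $i(\psi_s-1)/s$, as $s\to0$, satisfies
$$
u\circ\gamma-u=Xc_\gamma\qquad(\gamma\in S).
$$
Up to a constant, $u=(R_1^*R_1)^{-1}R_1^*(Xc)$, where the inverse is taken
on functions of mean zero. This operator is bounded by (\ref{e:gap}) and
commutes with right translations, so $u$ is smooth. The displayed equation
says that $X+u\,\partial_\theta$ is $\Gamma$-invariant. As $X$ runs over a
basis, these fields and $\partial_\theta$ form an invariant parallelism,
which defines an invariant metric.\qed

{\em Proof of Theorem~\ref{t:examples}}. In the first alternative, average
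the metric over $H$ and pass to the quotient. This shows that $\F$ is
Riemannian.

Assume the second alternative. In the splitting $T(G/H)\oplus\R$, the
derivative of each $\gamma$ is block triangular with isometric diagonal
blocks. So its norm grows at most linearly with the word length, and the
holonomy is subexponential. We have to show that $d$ has closed range.
Recall that a closed operator $d$ has closed range and finite dimensional
kernel if and only if
\begin{itemize}
\item[$(*)$] every bounded sequence $s_j$ with $ds_j\to0$ has a convergent
subsequence.
\end{itemize}
In that case, the same conclusion holds whenever $ds_j$ converges.

Let $\pi:\widehat M\to M$ be the projection from the suspension of
$G\times S^1$. Functions on $\widehat M$ are equivariant maps from the
universal cover $\widetilde\Sigma$ to $L^2(G\times S^1)$. Take a compact
connected smooth domain $B\subset\widetilde\Sigma$ containing a
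fundamental domain and its translates by $S$. If $s_j$ is bounded and
$ds_j\to0$, the Poincar\'e inequality shows that $s_j-v_j\to0$ in $L^2$
over $B$, where $v_j\in L^2(G\times S^1)$ is the mean of $s_j$ on $B$. By
equivariance, $v_j\circ\gamma-v_j\to0$ for $\gamma\in S$. So $(*)$ holds
for functions on $\widehat M$.

The bundle $\pi^*\nu$ has the parallel section $\partial_\theta$, and the
quotient by this section has a parallel trivialization. Hence the linear
holonomy on $\pi^*\nu$ reduces to a unipotent group. For any tensor bundle
$V$, it follows that $\pi^*V$ has a global frame in which the Bott
connection form is strictly triangular. Treating the components one after
another, we get $(*)$ for sections of $\pi^*V$, and thus for sections of
$V$. The same holds for $V^*$.

The leaves are oriented surfaces and there is an invariant transverse
density. By Stokes' theorem, $\delta$ on $\Omega^2(\F,V)$ is then $d$ on
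$\Omega^0(\F,V^*)$, up to bundle isomorphisms. So it has closed range, and
so has its adjoint, which is $d$ on $\Omega^1(\F,V)$. This proves~(b).

For a non-Riemannian example, take $G=SO(3)$ and $G/H=S^2$. Let $\Sigma$
have genus two, and map $\Gamma$ onto the free group on
$\gamma_1,\gamma_2$. Let these generators act as the rotations of angle
$\arccos(3/5)$ about the $z$-axis and the $x$-axis. Bourgain and Gamburd
\cite{BG} proved (\ref{e:gap}) for finitely many rotations with algebraic
entries that generate a dense subgroup, as these do. The functions
$c_{\gamma_1}$ and $c_{\gamma_2}$ can be chosen freely; let
$c_{\gamma_1}=z$. Then
$$
\gamma_1^n(x,\theta)=(\gamma_1^nx,\theta+nz(x))
$$
has unbounded derivative as $n\to\infty$. So the suspension is not
Riemannian, and therefore it satisfies (b) for every $V$. Here $p=2$ and
$q=3$.

Finally, multiply this example by a torus $T^{p-2}$ with a single leaf and
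by a torus $T^{q-3}$ foliated by points. The holonomy remains
subexponential and unbounded, and the new tensor bundles are sums of
pull-backs of the old ones. For the product metric, $\D$ is a sum of two
commuting nonnegative operators with a gap, so it has a gap too.\qed

\end{document}
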